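\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tens}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SB}{\operatorname{SB}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fb}{\overline{F}}

\title[Del Pezzo Surfaces of degree 6]{A Short Proof of the Classification of del Pezzo Surfaces of degree 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

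\begin{document}

\begin{abstract}
Blunk classified the del Pezzo surfaces of degree 6 over any field by
pairs of separable algebras which share an \'etale subalgebra and have
split corestrictions. We give a short proof. An explicit formula shows
that the automorphism group of the split surface is a retract of that
of the split pair, so surfaces inject into pairs. Hilbert's Theorem 90
then identifies the image.
\end{abstract}

\maketitle

\section{Introduction}

The forms of an algebraic object over a field $F$ are governed by its
automorphism group over a separable closure. Severi-Brauer varieties,
for example, correspond to central simple algebras because $\P^{n-1}$
and the algebra of $n \times n$ matrices have the same automorphisms.
Part of this argument survives when the first automorphism group is
only a retract of the second: forms of the first object then inject
into forms of the second, and it remains to find the image. We apply
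this observation to del Pezzo surfaces of degree 6, that is, to smooth,
projective, geometrically integral surfaces whose anti-canonical class
is ample with self-intersection 6.

Such surfaces were described in \cite{Cor05} by means of Severi-Brauer
surfaces (in characteristic zero), and in \cite{ColKarMer07} by means
of algebras with unitary involution. The main theorem of Blunk's paper
\cite{Blu10} (Theorem 3.5 of the preprint) classifies them by triples
$(B, Q, KL)$. Here $B$ and $Q$ are Azumaya algebras of ranks 9 and 4
over \'etale $F$-algebras $K$ and $L$ of degrees 2 and 3, each contains
$KL = K \tens_F L$, and each has split corestriction to $F$.

Blunk's proof has two stages. The first fixes $K$ and $L$ and computes
$H^1$ of the torus acting on the surface, using a resolution by norm
one tori and a restriction-corestriction argument. The second matches
the orbits of $\Aut_F(K) \times \Aut_F(L)$ on this group with
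isomorphism classes of triples, by a case analysis involving cyclic
algebras and unitary involutions. The first stage was extended to
families in \cite{KreTsc19}, and to other tori, through Mackey
functors, in \cite{DunSin25} and \cite{Sin26}. Kurz and Yasinsky
\cite{KurYas25} recover the classification for surfaces of Picard rank
one over perfect fields, by writing out cocycles for each possible
Galois group. Closest to our point of view is the work of Duncan
\cite{Dun16}, who maps forms of a toric variety to forms of a separable
algebra, and relates the injectivity of this map to retract
rationality.

The proof below needs neither of the two stages. We do not compute the
cohomology of the torus, we do not pass to orbits, and all $F$, $K$,
and $L$ are treated at once. In Section \ref{secSplit} we express the
automorphisms of the split surface and of the split triple by
$2 \times 3$ matrices. In Section \ref{secMain} the identity
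$t^3/t^2 = t$ gives a retraction between the two groups. Its kernel
attaches to any triple one Brauer class $\alpha$, which vanishes
exactly when the triple comes from a surface. The two corestrictions
have classes $2\alpha$ and $3\alpha$, and the classification, Theorem
\ref{main}, follows. Besides the classical geometry of the split
surface, this uses only Galois descent, factor sets, and Hilbert's
Theorem 90. The same formula also gives Blunk's criterion for a
rational point. We do not revisit the $K$-theory computed in
\cite{Blu10}.

Exploiting the coprime degrees of two \'etale algebras is a familiar
device in rationality questions for tori, as in a theorem of Klyachko
(see \cite{Flo06}, and also \cite{FloHosYam26}). We claim no novelty
for Lemma \ref{splitting} as a statement about tori. Our contribution
is to read it as a comparison of two automorphism groups, and to deduce
the whole classification from it.

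Our notation is as follows.

The field $F$ is arbitrary, $\Fb$ is a separable closure, and
$\Gamma = \Gal(\Fb/F)$. For an $F$-algebra $A$ we put
$\overline{A} = A \tens_F \Fb$. All cochains on $\Gamma$ are
continuous.

If $A$ is an Azumaya algebra over an \'etale $F$-algebra $E$ of degree
$n$, then $\overline{A}$ is a product of matrix algebras
$A_1, \dots, A_n$, which $\Gamma$ permutes semilinearly. The
\emph{corestriction} is the central simple $F$-algebra
$\cor_{E/F}(A) = (A_1 \tens_{\Fb} \dots \tens_{\Fb} A_n)^\Gamma$
(cf. \cite{Rie70}).

A \emph{triple} $(B, Q, KL)$ consists of \'etale $F$-algebras $K$ and
$L$ of degrees 2 and 3, an Azumaya $K$-algebra $B$ of rank 9 with a
$K$-algebra embedding $KL \ra B$, and an Azumaya $L$-algebra $Q$ of
rank 4 with an $L$-algebra embedding $KL \ra Q$. It is
\emph{admissible} if $\cor_{K/F}(B)$ and $\cor_{L/F}(Q)$ are split.

An \emph{isomorphism} of triples is a pair of $F$-algebra isomorphisms
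$B \ra B'$ and $Q \ra Q'$ which restrict to the same isomorphism
$KL \ra K'L'$.

\section{The Split Surface and the Split Triple}
\label{secSplit}

Let $V$ be the $\Fb$-algebra of $2 \times 3$ matrices under
\emph{entrywise} multiplication, and let $D = V^\times$. The group
$W = S_2 \times S_3$ permutes the rows and the columns, and $\Gamma$
acts on the entries. Let $R \subset D$ consist of the matrices which
are constant along each row, and $C \subset D$ of those which are
constant along each column. Thus $R \cap C = \Fb^\times$. We set
\[
T = D/RC.
\]
Multiplying along rows and along columns gives homomorphisms
\[
\rho: D \ra R, \quad \rho(d)_{ij} = d_{i1}d_{i2}d_{i3},
\qquad
\kappa: D \ra C, \quad \kappa(d)_{ij} = d_{1j}d_{2j}.
\]
Note that $\rho$ is the cube map on $R$, that $\kappa$ is the square
map on $C$, and that $\rho(C)$ and $\kappa(R)$ consist of scalars.
Define endomorphisms of $D$ by
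\[
\beta(d) = d^2/\kappa(d), \qquad \chi(d) = d^3/\rho(d).
\]
Then
\begin{equation}
\kappa(\beta(d)) = 1, \qquad \rho(\chi(d)) = 1,
\label{eq:norms}
\end{equation}
while $\beta(RC) \subset R$ and $\chi(RC) \subset C$. So there are
induced homomorphisms $\beta: T \ra D/R$ and $\chi: T \ra D/C$. All of
these maps commute with $W$ and with $\Gamma$.

We write a point of $\P^2 \times \P^2$ as a $2 \times 3$ matrix
$(x_{ij})$, each row being taken up to a scalar, so that
$(D/R) \rtimes W$ acts on $\P^2 \times \P^2$ over $\Fb$. The
\emph{split surface} $\widetilde{S} \subset \P^2 \times \P^2$ is given
by
\[
x_{11}x_{21} = x_{12}x_{22} = x_{13}x_{23}.
\]
We use the following classical facts (see \cite{Man74} and Section 4 of
\cite{ColKarMer07}, and \cite{Coo88} for imperfect fields). The del
Pezzo surfaces of degree 6 over $F$ are the $F$-varieties which become
isomorphic to $\widetilde{S}$ over $\Fb$. Each projection
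$\widetilde{S} \ra \P^2$ is the blow up of the three coordinate points.
There are exactly six $(-1)$-curves on $\widetilde{S}_{\Fb}$, namely
the curves $\ell_{ij}$ on which row $i$ is the $j$-th coordinate point,
and they form a hexagon.

\begin{proposition}
The automorphism group of $\widetilde{S}_{\Fb}$ is $H = T \rtimes W$,
where $T$ acts through $\beta$.
\label{autSurface}
\end{proposition}

\begin{proof}
The rows of $\beta(t)$ are $(u_1, u_2, u_3)$ and
$(u_1^{-1}, u_2^{-1}, u_3^{-1})$, where $u_j = t_{1j}/t_{2j}$. So
$\beta(t)$ preserves the surface, and
$t \mapsto \operatorname{diag}(u_1, u_2, u_3)$ identifies $T$ with the
diagonal subgroup of $\PGL_3(\Fb)$. The group $W$ permutes the
$\ell_{ij}$ faithfully, so it realizes each of the twelve symmetries of
the hexagon exactly once. An automorphism which preserves every
$\ell_{ij}$ descends to an automorphism of the first $\P^2$ fixing the
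coordinate points. This is diagonal, so the automorphism comes from
$T$.
\end{proof}

The space $V$ is the direct sum of its rows $V_1, V_2$, and also of its
columns $V^1, V^2, V^3$. Acting on itself by multiplication, $V$ embeds
as the diagonal matrices in each of the algebras
\[
\widetilde{B} = \End(V_1) \times \End(V_2), \qquad
\widetilde{Q} = \End(V^1) \times \End(V^2) \times \End(V^3).
\]
We call $(\widetilde{B}, \widetilde{Q}, V)$ the \emph{split triple}. It
is defined over $F$, by taking matrices with entries in $F$.

\begin{proposition}
Every triple over $\Fb$ is isomorphic to the split triple. The
automorphism group of the split triple is
$G = (D/R \times D/C) \rtimes W$, where $(b,q)w$ acts by conjugation
with $bw$ on $\widetilde{B}$ and with $qw$ on $\widetilde{Q}$.
\label{autTriple}
\end{proposition}

\begin{proof}
Over $\Fb$ we may identify $KL$ with $V$, so that the two factors
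$M_3(\Fb)$ of $B$ contain the rows and the three factors $M_2(\Fb)$ of
$Q$ contain the columns. Any algebra embedding $\Fb^n \ra M_n(\Fb)$ is
the diagonal one in a suitable basis, and the first claim follows.

An automorphism of the split triple permutes the six primitive
idempotents of $V$. It preserves the centers of $\widetilde{B}$ and
$\widetilde{Q}$, so it takes rows to rows and columns to columns. After
composing with a unique element of $W$, it is therefore the identity on
$V$. It then preserves each of the five matrix factors and fixes its
diagonal pointwise. So it acts on each factor as conjugation with a
diagonal matrix, which is unique up to a scalar. These matrices make up
an element of $D/R \times D/C$.
\end{proof}

Galois descent holds for projective varieties, and for vector spaces
equipped with multilinear maps: twisting by cocycles identifies
$H^1(\Gamma, \Aut(X_{\Fb}))$ with the set of isomorphism classes of
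forms of such an object $X$ (Chapter III, Section 1 of \cite{Ser02}).
The conditions defining a triple can be checked over $\Fb$. Hence
\begin{equation}
\begin{aligned}
H^1(\Gamma, H) &= \{\text{del Pezzo surfaces of degree 6 over } F\}/\cong, \\
H^1(\Gamma, G) &= \{\text{triples over } F\}/\cong,
\end{aligned}
\label{eq:descent}
\end{equation}
where $\Gamma$ acts entrywise on $D$ and trivially on $W$.

\section{The Main Theorem}
\label{secMain}

We begin by comparing $G$ with $H$.

\begin{lemma}
The homomorphism $D/R \times D/C \ra T$, $(b,q) \mapsto q/b$, has the
section $(\beta, \chi)$, and its kernel is the diagonal copy of
$D/\Fb^\times$. Thus
\[
T \times D/\Fb^\times \ra D/R \times D/C, \qquad
(t, a) \mapsto (\beta(t)a, \chi(t)a),
\]
is an isomorphism commuting with $W$ and $\Gamma$.
\label{splitting}
\end{lemma}

\begin{proof}
Modulo $RC$ we have $\chi(t)/\beta(t) = t^3/t^2 = t$. If $b, q \in D$
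satisfy $q/b = rs$ with $r \in R$ and $s \in C$, then $a = br = q/s$
represents both $bR$ and $qC$. Such an $a$ is unique modulo
$R \cap C = \Fb^\times$.
\end{proof}

We obtain $\Gamma$-equivariant homomorphisms
\begin{align*}
\iota: H \ra G, &\qquad tw \mapsto (\beta(t), \chi(t))w, \\
\pi: G \ra H, &\qquad (b,q)w \mapsto (q/b)w,
\end{align*}
with $\pi\iota = \id$. The induced map
$\iota_*: H^1(\Gamma, H) \ra H^1(\Gamma, G)$ is therefore injective,
with left inverse $\pi_*$. To find its image we need two standard
facts.

\begin{enumerate}
\item[i.] (Factor sets; Chapter X, Section 5 of \cite{Ser79}.) Let $A$
be a central simple $F$-algebra with $\overline{A} = \End(U)$. Suppose
that $g \in \Gamma$ acts on $\overline{A}$ by conjugation with a
$g$-semilinear bijection $u_g$ of $U$, depending continuously on $g$.
Then $u_g u_h = c_{g,h} u_{gh}$ for a 2-cocycle $c$ with values in
$\Fb^\times$, the factor set, and $A$ is split if and only if $c$ is a
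coboundary.

\item[ii.] (Hilbert's Theorem 90; Theorem 29.2 of
\cite{KnuMerRosTig98}.) If $E$ is an \'etale $F$-algebra, then
$H^1(\Gamma, \overline{E}^\times)$ is trivial.
\end{enumerate}

\begin{proposition}
The class of a triple lies in the image of $\iota_*$ if and only if the
triple is admissible.
\label{image}
\end{proposition}

\begin{proof}
Let $(B, Q, KL)$ be the twist of the split triple by a cocycle
$z_g = (b_g, q_g)w_g$. The Galois action on $\overline{KL} = V$ is then
$g * v = w_g(g(v))$. For a cochain $d: \Gamma \ra D$, put
$(\partial d)_{g,h} = d_g \,(g * d_h)\, d_{gh}^{-1}$. By Lemma
\ref{splitting} we may choose the representatives $b_g, q_g \in D$ in
the form
\[
b_g = \beta(t_g)a_g, \qquad q_g = \chi(t_g)a_g,
\]
with cochains $t, a: \Gamma \ra D$. By the same lemma, the cocycle
condition on $z$ says that $\partial t$ has values in $RC$ and that
$c = \partial a$ has values in $\Fb^\times$. Let
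$\alpha \in H^2(\Gamma, \Fb^\times) = \Br(F)$ be the class of $c$.

An element $g \in \Gamma$ acts on $\overline{B}$ by conjugation with
the semilinear map $u_g(v) = b_g (g * v)$ of $V$, which permutes the
rows. We have $u_g u_h = (\partial b)_{g,h} u_{gh}$, and
$(\partial b)_{g,h} \in R$ is a scalar on each of $V_1$ and $V_2$. The
maps induced by the $u_g$ on $V_1 \tens V_2$ give, by conjugation, the
Galois action on $\overline{\cor_{K/F}(B)} = \End(V_1 \tens V_2)$.
Their factor set is the product of the two scalars, which is
$\kappa(\partial b)$. The same reasoning, applied to $q_g$ and
$V^1 \tens V^2 \tens V^3$, shows that $\cor_{L/F}(Q)$ has factor set
$\rho(\partial q)$. By (\ref{eq:norms}),
\[
\kappa(\partial b) = \kappa(\beta(\partial t)\,c) = c^2, \qquad
\rho(\partial q) = \rho(\chi(\partial t)\,c) = c^3.
\]
So the triple is admissible if and only if $2\alpha = 3\alpha = 0$,
that is, if and only if $\alpha = 0$.

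If $z$ is the image of a cocycle in $H$, we may take $a = 1$, and then
$\alpha = 0$. Conversely, suppose that $\alpha = 0$. Multiplying the
$a_g$ by scalars does not change $z$, so we may assume that
$\partial a = 1$. By Hilbert's Theorem 90 for $KL$, there is $d \in D$
with $a_g = d/(g * d)$ for all $g$. Setting $x = (d,d) \in G$, we get
\[
x^{-1} z_g \, g(x) = (\beta(t_g), \chi(t_g))w_g = \iota(\pi(z_g)).
\]
Hence the class of $z$ lies in the image of $\iota_*$.
\end{proof}

In view of (\ref{eq:descent}) and the identity $\pi_* \iota_* = \id$,
this proves the classification.

\begin{theorem}[Blunk]
For any field $F$, the maps $\iota_*$ and $\pi_*$ give mutually inverse
bijections between:
\begin{itemize}
\item del Pezzo surfaces of degree 6 over $F$, up to isomorphism;

\item triples $(B, Q, KL)$ with $\cor_{K/F}(B)$ and $\cor_{L/F}(Q)$
split, up to pairs of $F$-algebra isomorphisms $B \ra B'$ and
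$Q \ra Q'$ which restrict to the same isomorphism $KL \ra K'L'$.
\end{itemize}
\label{main}
\end{theorem}

Lemma \ref{splitting} can also be read geometrically. Below, $\SB$
denotes the Severi-Brauer variety and $R_{E/F}$ the Weil restriction.

\begin{corollary}
If $S$ corresponds to $(B, Q, KL)$, then $S \times \P^5$ is birational
to $Y = R_{K/F}(\SB(B)) \times R_{L/F}(\SB(Q))$. In particular, $S(F)$
is nonempty exactly when both $B$ and $Q$ are split.
\end{corollary}

\begin{proof}
The proof of Lemma \ref{splitting} works with any abelian group in
place of $\Fb^\times$. Taking $\Z$, we see that the map of the lemma is
an isomorphism of split tori over $F$. Its source is a dense open
subset of $\widetilde{S} \times \P(V)$, where $\beta$ identifies $T$
with the complement of the hexagon. Its target is a dense open subset
of $\prod_i \P(V_i) \times \prod_j \P(V^j)$. The map is
$H$-equivariant, if $H$ acts on $\P(V)$ through $W$ and on the target
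through $\iota$. Twisting by a cocycle for $S$, we get a birational map
from $S \times \P(KL) \cong S \times \P^5$ to $Y$.

By the Lang-Nishimura theorem (Theorem 3.6.11 of \cite{Poo17}), the
existence of a rational point is a birational invariant of smooth
projective integral varieties. The last claim follows, since a
Severi-Brauer variety has a rational point precisely when its algebra
is split.
\end{proof}

\begin{remark}
We check that our bijection is the one constructed in \cite{Blu10}.
Let $S$ have cocycle $t_g w_g$. In both constructions $K$ and $L$ are
the \'etale algebras defined by $w$, so that $H^2(\Gamma, R) = \Br(K)$
and $H^2(\Gamma, C) = \Br(L)$ for the action $*$. Blunk's Brauer
classes come from a connecting homomorphism, which in our notation
reads as follows. Lift each $t_g$ to a matrix whose six entries have
product 1, and write $\partial t = rs$, where $r$ has values in $R$,
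$s$ has values in $C$, and $\kappa(r) = \rho(s) = 1$. Up to sign
conventions, the classes are $[r]$ and $[s]$.

Now $r^3 = \partial \rho(t)$ and $s^2 = \partial \kappa(t)$, so
$3[r] = 0$ and $2[s] = 0$. Our $B$ and $Q$ have factor sets
$\beta(rs) = r^2$ and $\chi(rs) = s^3$, and hence classes $-[r]$ and
$[s]$. The signs play no role, because conjugating the cocycle by the
exchange of the two rows replaces $t$ by $t^{-1}$ in $T$ and changes
neither $w$ nor $S$. By the theorems of Wedderburn and Skolem-Noether,
triples with the same $K$, $L$, and Brauer classes are isomorphic. So
the two bijections coincide.
\end{remark}

\end{document}
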